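\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}

\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\cA{\mathcal A}
\newcommand\cF{\mathcal F}
\newcommand\cN{\mathcal N}
\newcommand\cR{\mathcal R}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Tr{Tr}
\renewcommand\labelenumi{(\roman{enumi})}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title{Mallows coloring of the cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Whenever $(q-2)k\geq2$, we construct a $k$-dependent proper $q$-coloring of every cycle whose law is invariant under rotations, reflections and permutations of the colors. On any $n-k$ consecutive vertices of the $n$-cycle it has exactly the law of the Mallows coloring of the integers. Neither the range of parameters nor the length $n-k$ can be improved. This answers both parts of a question of Holroyd, Hutchcroft and Levy, who treated the two cases with $(q-2)k=2$. In all other cases our coloring can be generated by a local rule whose coding radius has an exponential tail, uniformly in $n$.
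\end{abstract}

\maketitle

\section{Introduction}

By a \textbf{$q$-coloring} of a graph we mean a random assignment of elements of $[q]:=\{1,\ldots,q\}$ to its vertices in which neighbors almost surely differ. It is \textbf{$k$-dependent} if the colors on $A$ are independent of the colors on $A'$ whenever the vertex sets $A$ and $A'$ are more than $k$ steps apart. Schramm showed that $\Z$ has no stationary $1$-dependent $3$-coloring (see \cite{HSW}). Holroyd and Liggett \cite{HL} found stationary examples for $(k,q)=(1,4)$ and $(2,3)$, and later \cite{HL2} found color-symmetric examples for $k=1$ and all $q\geq5$. Holroyd, Hutchcroft and Levy \cite{Mal} placed these in a single family, the \textbf{Mallows colorings}. The family has one member $M=(M_i)_{i\in\Z}$ for each pair of positive integers with
\begin{equation}\label{eq:range}
 (q-2)k\geq 2.
\end{equation}
Its definition, recalled in Section~\ref{sec:rec}, involves the unique root $t\in(0,1]$ of the \textbf{tuning equation}
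\begin{equation}\label{eq:tune}
 q(t+t^2+\cdots+t^k)=(1+t)(1+t+\cdots+t^k).
\end{equation}
The root is $1$ precisely for the pairs $(1,4)$ and $(2,3)$, where \eqref{eq:range} is an equality.

For these two pairs, the same authors \cite[Theorem~1]{Cyc} used uniformly random insertion of beads into a necklace to obtain a symmetric $k$-dependent $q$-coloring of the $n$-cycle that agrees with $M$ on $n-k$ consecutive vertices. In the first of their open problems they asked whether every cycle has a color-symmetric $k$-dependent $q$-coloring for the remaining pairs, and in particular whether the other Mallows colorings have analogues on the cycle. (Randomly splitting the colors of a $4$-coloring does not answer this, because it destroys the symmetry.) The two cycle colorings have since been used in coloring bounded degree graphs \cite{Timar} and in the study of non-signaling distributions \cite{FMZ}. A new $1$-dependent coloring, with $2\cdot10^4$ colors, underlies the quantum cycle coloring algorithm of Flin, Li and Suomela \cite{FLS}. To our knowledge, however, the problem has remained open. We solve it here.

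Our construction has two stages. Let $n\geq3$, identify the vertices of the $n$-cycle with $\Z_n$ in clockwise order, suppose that $t<1$, and put
$$\theta:=\frac{t(q-2)}{1-t}.$$
An \textbf{anchoring} is a set $S\subseteq\Z_n$ of at least two vertices, called \textbf{anchors}, together with colors $y\in[q]^S$ such that cyclically consecutive anchors differ. In the first stage, choose an anchoring with probability proportional to
\begin{equation}\label{eq:anchor}
 \bigl(1-(-t)^{|S|}\bigr)\,\theta^{\,n-|S|}.
\end{equation}
In the second stage, fill in the arcs between consecutive anchors independently, as follows. Begin with a string of two beads bearing the colors of the two anchors. Choose a gap between beads, the $i$th gap from the clockwise end having probability proportional to $t^i$, and put there a bead whose color is uniform among the $q-2$ that differ from both of its neighbors. Repeat until the string has one bead for each vertex of the arc. Call the resulting coloring $C=(C_i)_{i\in\Z_n}$. When $t=1$, let $C$ be the coloring of \cite{Cyc}.

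\begin{thm}\label{thm:main}
Let $k$ and $q$ be positive integers with $(q-2)k\geq2$, and let $n\geq3$. Then $C$ is a $k$-dependent $q$-coloring of the $n$-cycle, and its law is invariant under all automorphisms of the cycle and all permutations of $[q]$. If $n>k$, then $(C_1,\ldots,C_{n-k})$ has the same law as $(M_1,\ldots,M_{n-k})$, where $M$ is the $k$-dependent Mallows $q$-coloring of $\Z$.
\end{thm}

The construction is modelled on the Painting Algorithm of \cite{Mal}, in which anchors form a Bernoulli process on $\Z$ and are colored by a random walk. Transplanting that algorithm to the cycle gives \eqref{eq:anchor} without the factor $1-(-t)^{|S|}$. This factor is the new ingredient. As an example, take $(n,k,q)=(4,1,5)$. A proper coloring then has probability $3/3300$, $10/3300$ or $17/3300$ according to whether it uses two, three or four colors, and opposite vertices agree with probability exactly $1/5$. Without the factor they do not.

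Our second result shows that Theorem~\ref{thm:main} is sharp in two senses. Note that $k$-dependence is a vacuous condition on a cycle of length at most $2k+1$.

\begin{thm}\label{thm:sharp}
Let $n\geq3$, $k\geq0$ and $q\geq2$ be integers.
\begin{enumerate}
\item If $n\geq2k+2$, the $n$-cycle has a rotation-invariant $k$-dependent $q$-coloring if and only if $(q-2)k\geq2$.
\item If $n\geq2k+1$ and $(q-2)k\geq2$, no process on the $n$-cycle has the law of $(M_1,\ldots,M_{n-k+1})$ on every arc of $n-k+1$ consecutive vertices. Moreover $C$ is not $(k-1)$-dependent.
\end{enumerate}
\end{thm}

The feature that motivated the Mallows colorings in \cite{Mal} is that for $t<1$ they are finitary factors of i.i.d.\ processes with exponential tails. This too survives on the cycle. Let $U=(U_i)_{i\in\Z_n}$ be i.i.d.\ uniform on $[0,1]$. The \textbf{coding radius} of a measurable map $F\colon[0,1]^{\Z_n}\to[q]^{\Z_n}$ is the least $R=R(U)$ such that $F(U')_0=F(U)_0$ for almost every $U'$ that agrees with $U$ within distance $R$ of $0$.

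\begin{thm}\label{thm:coding}
Let $k$ and $q$ be positive integers with $(q-2)k>2$. There is $\varepsilon=\varepsilon(k,q)>0$ such that for every $n\geq3$ the coloring $C$ has the law of $F(U)$, where $F$ almost surely commutes with rotations and its coding radius satisfies
$$\P(R>r)\leq 2(1-\varepsilon)^{\lfloor r/2\rfloor},\qquad r=0,1,2,\ldots.$$
\end{thm}

The proofs in \cite{HL,HL2,Mal,Cyc} proceed by induction, deleting one letter at a time. For $t<1$ the deletion weights form a geometric progression, which cannot be wrapped around a cycle. We argue differently. We express the law of $C$ through traces on an algebra of words, and enlarge the algebra so that insertion becomes a twisted commutator. Up to commutators, the law then reduces to a difference of two $n$th powers. The tuning equation forces each of these powers to pass through a matrix of rank one when it crosses $k$ unobserved vertices. Representing a measure on a ring by traces on a quadratic algebra is an idea familiar from exclusion processes \cite{DEHP,DJLS}.

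Section~\ref{sec:rec} puts the insertion procedures in algebraic form, and Section~\ref{sec:trace} derives the trace formula and the reflection symmetry. Theorems~\ref{thm:main}, \ref{thm:sharp} and~\ref{thm:coding} are proved in Sections~\ref{sec:gap}, \ref{sec:obs} and~\ref{sec:code} respectively.

\section{Recurrences}\label{sec:rec}

Fix $k,q,t$ satisfying \eqref{eq:range} and \eqref{eq:tune}. A word $x=x_1\cdots x_m$ with letters in $[q]$ is \textbf{proper} if consecutive letters differ. Write $\widehat x_i$ for $x$ with its $i$th letter removed. Set $B(\emptyset)=1$ and
\begin{equation}\label{eq:rec}
 B(x)=\mathbf 1[x\text{ is proper}]\sum_{i=1}^m t^{m-i}B(\widehat x_i).
\end{equation}
Thus $B(x)$ counts the orders in which the letters of $x$ can arrive so that the word is proper at all times, each order being weighted by $t$ to its number of inversions. We take the following facts from \cite{HL} for $t=1$ and from \cite{Mal} for $t<1$. The Mallows coloring $M$ is given by
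\begin{equation}\label{eq:mallows}
 \P\bigl((M_1,\ldots,M_m)=x\bigr)=\frac{B(x)}{\sum_{y\in[q]^m}B(y)},\qquad x\in[q]^m,
\end{equation}
and it is stationary, $k$-dependent, and invariant in law under reflection of $\Z$. In particular, $B(x)$ is unchanged when $x$ is reversed.

We use the tuning equation in the following form. Define
\begin{equation}\label{eq:xi}
 \xi_0=-t,\qquad \xi_{j+1}=t\xi_j+t(q-2),
\end{equation}
so that $\xi_j=(q-2)(t+\cdots+t^j)-t^{j+1}$. Then \eqref{eq:tune} says that
\begin{equation}\label{eq:xik}
 \xi_k=1.
\end{equation}

From here until the proof of Theorem~\ref{thm:main} we assume that $t<1$. Put
$$u:=\theta+q-1,\qquad \lambda:=t^{k+1},\qquad (z;t)_r:=\prod_{i=0}^{r-1}(1-zt^i).$$
The number $\theta$ is the fixed point of the recursion \eqref{eq:xi}, and $\theta+t=tu$. Hence $\xi_j=\theta-t^{j+1}u$, and using \eqref{eq:xik} we obtain
\begin{equation}\label{eq:const}
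 \theta+t=tu,\qquad \theta-1=\lambda u,\qquad \theta-t(q-1)=t\lambda u.
\end{equation}

Let $\cA$ be the real vector space whose basis is the set of nonempty proper words. We write $f[x]$ for the coefficient of $x$ in $f$. Multiply words by overlapping their end letters:
$$(x_0\cdots x_d)\cdot(y_0\cdots y_e):=\mathbf 1[x_d=y_0]\;x_0\cdots x_dy_1\cdots y_e.$$
This makes $\cA$ the path algebra of the complete graph on $[q]$. It is graded, a word with $d+1$ letters having \textbf{degree} $d$. We write $p_a$ for the one-letter word $a$, and $e_{ab}$ for the two-letter word $ab$ when $a\neq b$. The identity element is $1=\sum_ap_a$, and we set $E:=\sum_{a\neq b}e_{ab}$. A \textbf{series} over a graded algebra is a formal sum with one homogeneous component in each degree $d\geq0$. A series with constant term $1$ has an inverse and a logarithm, given by the usual expansions.

Let $\sigma$ be the automorphism that multiplies elements of degree $d$ by $t^d$. Define a linear map $D$, which inserts an interior letter, by
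$$D(x_0\cdots x_d):=\sum_{i=1}^d t^{d+1-i}\sum_{c\neq x_{i-1},x_i}x_0\cdots x_{i-1}\,c\,x_i\cdots x_d.$$
The exponent of $t$ is the number of letters to the right of the new one. Consequently
\begin{equation}\label{eq:leibniz}
 D(fg)=D(f)\sigma(g)+fD(g),\qquad Dp_a=0,\qquad De_{ab}=t\sum_{c\neq a,b}e_{ac}e_{cb}.
\end{equation}
Allowing insertion at the two ends as well gives the map
$$\partial f:=Df+fE+tE\sigma(f).$$
The recurrence \eqref{eq:rec} now reads
\begin{equation}\label{eq:build}
 \partial^{m-1}1=\sum_{x\in[q]^m\text{ proper}}B(x)\,x,\qquad m\geq1.
\end{equation}

For a proper coloring $w\in[q]^{\Z_n}$ of the $n$-cycle and a series $f$ over $\cA$, let
$$\tr_w(f):=\sum_{i\in\Z_n}f[w_iw_{i+1}\cdots w_{i+n}].$$
We have $\tr_w(fg)=\tr_w(gf)$, because both sides equal
$$\sum_{i\in\Z_n}\sum_{d=0}^nf[w_i\cdots w_{i+d}]\,g[w_{i+d}\cdots w_{i+n}].$$
The law of $C$ is encoded by the series
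\begin{equation}\label{eq:GL}
 G:=\sum_{r\geq0}\frac{D^rE}{(t;t)_r},\qquad
 L:=\log(1+tG)-\log(1-G)=\sum_{j\geq1}\frac{1-(-t)^j}{j}\,G^j.
\end{equation}

\begin{lemma}\label{lem:law}
Let $Z_n$ be the sum of \eqref{eq:anchor} over all anchorings of the $n$-cycle. Then $\P(C=w)=\tr_w(L)/Z_n$ for every proper coloring $w$, and
\begin{equation}\label{eq:Z}
 Z_n=u^n\bigl(1-(q-1)(t^n-\lambda^n)-t^n\lambda^n\bigr)\leq u^n.
\end{equation}
\end{lemma}

\begin{proof}
If $x$ is a word of degree $d\geq1$, the coefficients of $Dx$ add up to $(q-2)(t+\cdots+t^d)=\theta(1-t^d)$. After division by this total they are the transition probabilities of one bead insertion. So if $x$ has degree $r+1$ and distinct end letters $a,b$, then $G[x]$ is $\theta^r$ times the probability that $r$ insertions turn $ab$ into $x$. If the end letters are equal then $G[x]=0$, since $D$ preserves end letters. Expanding the product $G^j$ gives
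$$\tr_w(G^j)=j\sum_{S\subseteq\Z_n,\ |S|=j}\ \prod_{I}G[w|_I],$$
where $I$ runs over the arcs from one element of $S$ to the next, endpoints included. The factor $j$ counts the choices of the first arc. The product vanishes unless $(S,w|_S)$ is an anchoring. In that case it equals $\theta^{n-j}$ times the probability that the second stage produces $w$. This proves the first claim.

A set of $j\geq1$ vertices carries $(q-1)^j+(q-1)(-1)^j$ anchorings. Therefore
\begin{align*}
 Z_n&=\sum_{j=0}^n\binom nj\theta^{n-j}\bigl(1-(-t)^j\bigr)\bigl((q-1)^j+(q-1)(-1)^j\bigr)\\
 &=u^n+(q-1)(\theta-1)^n-\bigl(\theta-t(q-1)\bigr)^n-(q-1)(\theta+t)^n.
\end{align*}
Now apply \eqref{eq:const}, and note that $\lambda<t$.
\end{proof}

\section{Traces}\label{sec:trace}

A \textbf{trace} on an algebra is a real linear functional $\Lambda$ with $\Lambda(fg)=\Lambda(gf)$ for all $f,g$. On a graded algebra, it has \textbf{degree $n$} if it vanishes on homogeneous elements of all other degrees. It can then be applied to series. We include the proof of a standard fact.

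\begin{lemma}\label{lem:log}
If $\Lambda$ is a trace of degree $n\geq1$, and $f,g$ are series with constant term $1$, then $\Lambda(\log(fg))=\Lambda(\log f)+\Lambda(\log g)$.
\end{lemma}

\begin{proof}
Let $h\mapsto h'$ be the derivation that multiplies elements of degree $d$ by $d$. With $h=1-f$ we have $n\Lambda(h^j)=\Lambda((h^j)')=j\Lambda(h^{j-1}h')$. Dividing by $j$ and summing gives $n\Lambda(\log f)=\Lambda(f^{-1}f')$. The claim follows from the identity $(fg)^{-1}(fg)'=g^{-1}(f^{-1}f')g+g^{-1}g'$.
\end{proof}

Let $\cR$ be the algebra obtained from $\cA$ by adjoining an element $\eta$ of degree $1$ subject to
\begin{equation}\label{eq:ore}
 f\eta=\eta\,\sigma(f)+Df,\qquad f\in\cA.
\end{equation}
Since $\sigma$ is an automorphism and $D$ obeys the product rule \eqref{eq:leibniz}, this is an Ore extension, or skew polynomial ring \cite[Chapter~2]{GW}. That is, $\cR$ contains $\cA$, and each of its elements can be written uniquely as a finite sum $\sum_rf_r\eta^r$ with $f_r\in\cA$. We extend $\sigma$ to $\cR$ using the grading. Set
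$$X:=\eta+E,\qquad Y:=\eta-tE.$$
By \eqref{eq:ore},
\begin{equation}\label{eq:XY}
 fX-Y\sigma(f)=\partial f,\qquad f\in\cA.
\end{equation}
Since $X^r-\eta^r$ involves only lower powers of $\eta$, each element of $\cR$ can also be written uniquely as $\sum_rf_rX^r$ with $f_r\in\cA$.

Let $\Theta(z):=\prod_{i\geq0}(1-t^iz)$, regarded as a power series in $z$. It has constant term $1$ and satisfies $\Theta(z)=(1-z)\Theta(tz)$. The next lemma rests on a $t$-analogue of the familiar fact that the exponential of an inner derivation is a conjugation.

\begin{lemma}\label{lem:power}
We have
\begin{equation}\label{eq:conj}
 1-G=\Theta(t\eta)(1-X)\Theta(\eta)^{-1},\qquad 1+tG=\Theta(t\eta)(1-Y)\Theta(\eta)^{-1}.
\end{equation}
Every trace $\Lambda$ of degree $n\geq1$ on $\cR$ satisfies $n\Lambda(L)=\Lambda(X^n)-\Lambda(Y^n)$.
\end{lemma}

\begin{proof}
Since $D^rE$ has degree $r+1$, the definition \eqref{eq:GL} gives $DG=G-t^{-1}\sigma(G)$. By \eqref{eq:ore}, this is the same as
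$$G(1-\eta)=t^{-1}(1-t\eta)\sigma(G).$$
Hence the series $H:=\Theta(t\eta)^{-1}G\,\Theta(\eta)$ satisfies
$$H=\Theta(t\eta)^{-1}G(1-\eta)\Theta(t\eta)=t^{-1}\Theta(t^2\eta)^{-1}\sigma(G)\Theta(t\eta)=t^{-1}\sigma(H).$$
So $H$ equals its component of degree $1$, which is $E$. Thus $G=\Theta(t\eta)E\,\Theta(\eta)^{-1}$. Together with $1=\Theta(t\eta)(1-\eta)\Theta(\eta)^{-1}$, this yields \eqref{eq:conj}. Lemma~\ref{lem:log} then shows that $\Lambda(L)=\Lambda(\log(1-Y))-\Lambda(\log(1-X))$, and it remains to extract the terms of degree $n$.
\end{proof}

The insertion procedure has a preferred direction, so reflection symmetry is not evident from Lemma~\ref{lem:law}. It comes from a second formula for the law of $C$.

\begin{lemma}\label{lem:reflect}
Let $K:=\sum_{d\geq0}\partial^d1/(t;t)_d$. For every proper coloring $w$ of the $n$-cycle,
$$\tr_w(L)=(1-t^n)\tr_w(\log K).$$
The law of $C$ is invariant under reflections.
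\end{lemma}

\begin{proof}
Put $V:=\Theta(\eta)\Theta(X)^{-1}$ and $W:=\Theta(\eta)\Theta(Y)^{-1}$. By \eqref{eq:conj},
\begin{equation}\label{eq:VW}
 \sigma(V)=(1-G)V,\qquad \sigma(W)=(1+tG)W.
\end{equation}
As $t^d\neq1$ for $d\geq1$, these equations express each component of $V$ or $W$ in terms of $G$ and the components of lower degree. So $V$ and $W$ are series over $\cA$. The series $\widetilde K:=W^{-1}V=\Theta(Y)\Theta(X)^{-1}$ satisfies $\widetilde K(1-X)=(1-Y)\sigma(\widetilde K)$. By \eqref{eq:XY}, this means that $\widetilde K-\sigma(\widetilde K)=\partial\widetilde K$. Solving degree by degree gives $\widetilde K=K$. Now apply Lemma~\ref{lem:log}, for the trace $\tr_w$ on $\cA$, to \eqref{eq:VW} and to $V=WK$:
$$\tr_w(L)=(1-t^n)\bigl(\tr_w(\log V)-\tr_w(\log W)\bigr)=(1-t^n)\tr_w(\log K).$$

Reversal of words is an anti-automorphism of $\cA$. It fixes $K$, by \eqref{eq:build} and the reversal symmetry of $B$, and therefore it fixes $\log K$. So $\tr_w(\log K)$ is unchanged when $w$ is reflected, and Lemma~\ref{lem:law} gives the last claim.
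\end{proof}

\section{Gaps}\label{sec:gap}

We now sum over the colors of $k$ consecutive vertices. Let $n\geq3$ and suppose that $m:=n-k\geq1$. Fix a linear functional $\phi$ on $\cA$ that vanishes outside degree $m-1$ and satisfies
\begin{equation}\label{eq:phi}
 \phi(\partial^{m-1}1)=0.
\end{equation}
In view of \eqref{eq:build}, our aim is to prove that $\E\,\phi(C_1\cdots C_m)=0$. This will follow from Lemma~\ref{lem:power} and the next proposition.

\begin{prop}\label{prop:gap}
There is a trace $\Lambda$ of degree $n$ on $\cR$ such that
\begin{enumerate}
\item $\Lambda(f)=\sum_w\phi(w_1\cdots w_m)\tr_w(f)$ for all $f\in\cA$, where $w$ runs over the proper colorings of the $n$-cycle;
\item $\Lambda(X^n)=\Lambda(Y^n)=0$.
\end{enumerate}
\end{prop}

We first extend $\phi$ to $\cR$.

\begin{lemma}\label{lem:pi}
There is a linear functional $\pi$ on $\cR$ that extends $\phi$, vanishes outside degree $m-1$, and satisfies
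$$\pi(Yg)=\lambda\,\pi(gX)\quad(g\in\cR),\qquad\qquad \pi(Y^rX^s)=0\quad(r,s\geq0).$$
\end{lemma}

\begin{proof}
For $f\in\cA$ of degree $d$, define
$$\pi(fX^r):=\frac{\phi(\partial^rf)}{(\lambda t^d;t)_r}.$$
This extends $\phi$ and vanishes unless $d+r=m-1$. It also satisfies $\pi((\partial f)X^r)=(1-\lambda t^d)\pi(fX^{r+1})$. So by \eqref{eq:XY},
$$t^d\pi(YfX^r)=\pi(fX^{r+1})-\pi\bigl((\partial f)X^r\bigr)=\lambda t^d\,\pi(fX^{r+1}),$$
which is the first identity. It implies that $\pi(Y^rX^s)=\lambda^r\pi(X^{r+s})$. This is a multiple of $\phi(\partial^{r+s}1)$, which is zero by the assumptions on $\phi$.
\end{proof}

The first identity can be turned into a trace property by adjoining a symbol $\gamma$ that stands for the gap. Let $\cN$ be the quotient of the $\cR$-bimodule $\cR\otimes_{\mathbb R}\cR$ by the span of the elements $g\otimes Yh-\lambda\,gX\otimes h$, and let $\gamma$ be the class of $1\otimes1$. Thus
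\begin{equation}\label{eq:gamma}
 \gamma Y=\lambda X\gamma.
\end{equation}
Make $\cR':=\cR\oplus\cN$ into an algebra by declaring all products of two elements of $\cN$ to be zero. By Lemma~\ref{lem:pi}, the formulas
$$\tau(g):=0,\qquad\tau(g\gamma h):=\pi(hg),\qquad g,h\in\cR,$$
give a well-defined linear functional on $\cR'$. It is a trace, since $\tau(f\cdot g\gamma h)=\pi(hfg)=\tau(g\gamma h\cdot f)$ for $f\in\cR$.

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Let $\cF$ be the graded algebra obtained by adjoining to $\cA$ an element $\eta$ of degree $1$ that is required only to commute with each $p_a$. Equivalently, $\cF$ has generators $p_a,e_{ab},\eta$, and its relations are that the $p_a$ are orthogonal idempotents with sum $1$, that $e_{ab}=p_ae_{ab}p_b$, and that $p_a\eta=\eta p_a$. By \eqref{eq:leibniz}, the relation \eqref{eq:ore} holds for all $f\in\cA$ once it holds for the generators. So $\cR$ is the quotient of $\cF$ by the ideal generated by the elements
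$$Q_{ab}:=e_{ab}\eta-t\eta e_{ab}-t\sum_{c\neq a,b}e_{ac}e_{cb},\qquad a\neq b.$$
We define a trace on $\cF$, show that it passes to the quotient, and then check (i) and (ii).

\smallskip
\emph{Definition of $\Lambda$.} Consider square matrices over $\cR'$ indexed by $\{o\}\cup([k]\times[q])$. The index $o$ forms \textbf{layer} $0$, and the indices $(j,a)$ with $a\in[q]$ form layer $j$. Layer $0$ will record the observed letters, and layers $1,\ldots,k$ will discard the unobserved ones. Write $\langle g\rangle_{v,v'}$ for the matrix with entry $g$ in position $(v,v')$ and zeros elsewhere. For $a,b\in[q]$, possibly equal, define the \textbf{moves} of types $0,\ldots,k$ by
\begin{align*}
 T_0(a,b)&:=\langle p_a\rangle_{o,(1,b)},\\
 T_j(a,b)&:=\langle 1\rangle_{(j,a),(j+1,b)}\qquad(0<j<k),\\
 T_k(a,b)&:=\langle\gamma p_b\rangle_{(k,a),o}.
\end{align*}
A move of type $j$ leads from layer $j$ to layer $j+1$ modulo $k+1$. Set
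\begin{align*}
 \rho(p_a)&:=\langle p_a\rangle_{o,o}+\sum_{j=1}^k\langle1\rangle_{(j,a),(j,a)},\\
 \rho(e_{ab})&:=\langle e_{ab}\rangle_{o,o}+\sum_{j=0}^kT_j(a,b),\\
 \rho(\eta)&:=\langle\eta\rangle_{o,o}+\sum_{j=1}^k\sum_a\langle t^jX\rangle_{(j,a),(j,a)}+\sum_{j=0}^k\xi_j\sum_aT_j(a,a).
\end{align*}
We call the diagonal terms in the last two lines \textbf{stays}. The $\rho(p_a)$ are orthogonal idempotents with sum the identity, and $T_j(a,b)=\rho(p_a)T_j(a,b)\rho(p_b)$. It follows that the relations of $\cF$ hold, so $\rho$ extends to a homomorphism on $\cF$. Writing $\Tr$ for the sum of the diagonal entries, we obtain a trace on $\cF$:
$$\Lambda(f):=\tau\bigl(\Tr\rho(f)\bigr).$$

If $f$ is a product of $d$ generators of degree $1$, then $\Tr\rho(f)$ expands as a sum over closed walks of $d$ steps, each step being a stay or a move. A walk picks up one factor $\gamma$ each time it goes around the layers. So only walks that go around exactly once contribute to $\Lambda(f)$. Such a walk has $k+1$ moves and $d-k-1$ stays, and it contributes the value of $\pi$ at an element of degree $d-k-1$. This is zero unless $d=m+k=n$. Also $\Lambda(p_a)=0$. Hence $\Lambda$ has degree $n$.

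\smallskip
\emph{Passage to the quotient.} Fix $a\neq b$. We expand $\rho(Q_{ab})$ and group its terms by the moves they use. The terms with no move give $\langle Q_{ab}\rangle_{o,o}$, which is zero because $Q_{ab}=0$ in $\cR$.

Consider the terms with exactly one move. Those of type $0$ lie in position $(o,(1,b))$. Since $\xi_0=-t$, they sum to
$$\xi_0e_{ab}+tp_aX-t\eta p_a-t\sum_{c\neq a,b}e_{ac}=tp_a(X-\eta-E)=0.$$
Those of type $j$ with $0<j<k$ lie in position $((j,a),(j+1,b))$ and sum to $t^{j+1}X-t\cdot t^jX=0$. Those of type $k$ lie in position $((k,a),o)$. By \eqref{eq:xik} and \eqref{eq:gamma}, they sum to
$$\gamma p_b\eta-t^{k+1}X\gamma p_b-t\xi_k\gamma e_{ab}-t\sum_{c\neq a,b}\gamma e_{cb}=(\gamma Y-\lambda X\gamma)p_b=0.$$

Next consider a move of type $j<k$ followed by a move of type $j+1$. The product $T_j(a,c)T_{j+1}(c,b)$ does not depend on $c$, and its total coefficient is $\xi_{j+1}-t\xi_j-t(q-2)$. This is zero by \eqref{eq:xi}.

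The only remaining terms use a move of type $k$ followed by a move of type $0$. They lie in position $((k,a),(1,b))$ and sum to
$$\gamma\Bigl(\xi_0p_b-t\xi_kp_a-t\sum_{c\neq a,b}p_c\Bigr)=-t\gamma.$$
Thus $\rho(Q_{ab})=\langle-t\gamma\rangle_{(k,a),(1,b)}$, and so for any $f\in\cF$,
$$\Lambda(Q_{ab}f)=-t\,\tau\bigl(\gamma\,\rho(f)_{(1,b),(k,a)}\bigr).$$
Since $\cN^2=0$, only walks from $(1,b)$ to $(k,a)$ with no move of type $k$ contribute here. These never visit $o$, so their weights are real multiples of powers of $X$. But $\tau(\gamma X^r)=\pi(X^r)=0$ by Lemma~\ref{lem:pi}. Hence $\Lambda(Q_{ab}f)=0$. Being a trace, $\Lambda$ vanishes on the two-sided ideal generated by the $Q_{ab}$, and so it defines a trace on $\cR$.

\smallskip
\emph{Proof of} (i). It suffices to take $f$ to be a word $x_0\cdots x_n$ of degree $n$. If $x_0\neq x_n$ then $f=p_{x_0}f-fp_{x_0}$, and both sides vanish. Suppose that $x_0=x_n$, and read indices modulo $n$. In $\rho(e_{x_0x_1})\cdots\rho(e_{x_{n-1}x_n})$, stays are possible only at $o$. So a contributing walk is determined by the position of its $k+1$ moves, which are cyclically consecutive. Its contribution is the value of $\phi$ at the word formed by the $m$ cyclically consecutive letters $x_i$ for which the walk is at $o$ at time $i$. Therefore
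$$\Lambda(f)=\sum_{i\in\Z_n}\phi(x_{i+1}\cdots x_{i+m}),$$
and this is also the value of the right side of (i).

\smallskip
\emph{Proof of} (ii). Let $I$ and $J$ be the $q\times q$ identity and all-ones matrices. We have $\rho(X)=\Delta+N_0+\cdots+N_k$. Here $\Delta$ is diagonal, with entry $X$ at $o$ and entries $t^jX$ on layer $j\geq1$, and
$$N_j=\sum_{a,b}(A_j)_{ab}\,T_j(a,b),\qquad A_j:=\xi_jI+(J-I).$$
By the trace property, we may rotate each contributing product so that it ends with $N_k$. So $\Lambda(X^n)$ is a sum of terms of the form
\begin{equation}\label{eq:term}
 \tau\bigl(\Tr(\Delta^{r_0}N_0\cdots\Delta^{r_k}N_k)\bigr)
 =t^{\sum_jjr_j}\sum_{a,b}(A_0\cdots A_k)_{ab}\;\pi\bigl(p_bX^{r_0}p_aX^{r}\bigr),
\end{equation}
where $r=r_1+\cdots+r_k$. Each $A_j$ is a linear combination of $I$ and $J$, and $A_k=J$ because $\xi_k=1$. So $A_0\cdots A_k$ is a multiple of $J$. As $\sum_ap_a=1$, the expression \eqref{eq:term} is a multiple of $\pi(X^{r_0+r})=0$.

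The matrix $\rho(Y)$ has the same form, except that the entry of $\Delta$ at $o$ is $Y$, and $A_j=\xi_jI-t(J-I)$. This time $A_0=-tJ$, because $\xi_0=-t$. So each term is a multiple of $\pi(Y^{r_0}X^r)$, which is zero by Lemma~\ref{lem:pi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $t=1$ the statement is \cite[Theorem~1]{Cyc}, so let $t<1$. By construction $C$ is proper, and its law is invariant under rotations and permutations of the colors. Reflections are covered by Lemma~\ref{lem:reflect}.

Suppose that $m=n-k\geq1$. For any $\phi$ as above, Lemma~\ref{lem:law}, Proposition~\ref{prop:gap} and Lemma~\ref{lem:power} give
$$Z_n\,\E\,\phi(C_1\cdots C_m)=\sum_w\phi(w_1\cdots w_m)\tr_w(L)=\Lambda(L)=\frac{\Lambda(X^n)-\Lambda(Y^n)}n=0.$$
Regard the law of $(C_1,\ldots,C_m)$ as an element of $\cA$ of degree $m-1$. We have shown that it is annihilated by every linear functional that annihilates $\partial^{m-1}1$. So it is a multiple of $\partial^{m-1}1$. By \eqref{eq:build} and \eqref{eq:mallows}, it is the law of $(M_1,\ldots,M_m)$.

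Finally, let $A,A'\subseteq\Z_n$ be nonempty and at distance greater than $k$. A shortest path between them contains $k$ consecutive vertices outside $A\cup A'$. Removing these leaves a path of $n-k$ vertices, within which $A$ and $A'$ are still at distance greater than $k$. By rotation invariance, $C$ has the law of $(M_1,\ldots,M_{n-k})$ on this path. Since $M$ is $k$-dependent, the colors on $A$ and on $A'$ are independent.
\end{proof}

\section{Obstructions}\label{sec:obs}

In this section $t=1$ is allowed. The Mallows coloring is known not to be $(k-1)$-dependent \cite{Mal}. We need the fact that this is already visible on two vertices.

\begin{lemma}\label{lem:pair}
If $(q-2)k\geq2$, then $M_0$ and $M_k$ are not independent.
\end{lemma}

\begin{proof}
Let $\beta_j(a,b):=\sum_{y\in[q]^j}B(ayb)$, where $ayb$ denotes ordinary concatenation. Let $\kappa_j:=q^{-1}\sum_{x\in[q]^{j+1}}B(x)$. For $j\geq1$, apply \eqref{eq:rec} to each word $ayb$ and sum over $y$. By color symmetry, deleting the first letter contributes $t^{j+1}(\kappa_j-\beta_{j-1}(a,b))$, and deleting the last contributes $\kappa_j-\beta_{j-1}(a,b)$. The interior deletions contribute $(q-2)(t+\cdots+t^j)\beta_{j-1}(a,b)$. In total,
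$$\beta_j(a,b)=(1+t^{j+1})\kappa_j+(\xi_j-1)\beta_{j-1}(a,b).$$
Since $\beta_0(1,1)-\beta_0(1,2)=-(1+t)=\xi_0-1$, it follows that
$$\beta_{k-1}(1,1)-\beta_{k-1}(1,2)=\prod_{j=0}^{k-1}(\xi_j-1).$$
This is nonzero, because $\xi_{j+1}-\xi_j=t^{j+1}(q-1-t)>0$ and $\xi_k=1$. So $(M_0,M_k)$ is not uniform on $[q]^2$, although each coordinate is uniform on $[q]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Sufficiency is part of Theorem~\ref{thm:main}. Suppose that $(q-2)k<2$ and that a rotation-invariant $k$-dependent $q$-coloring exists. If $k=0$, adjacent colors are independent with the same law, and so agree with positive probability. If $q=2$, the color at $0$ is uniform and determines the color at $k+1$, which is at distance $k+1$. Both cases are contradictory.

There remains $(k,q)=(1,3)$ with $n\geq4$. Here we use the inclusion--exclusion argument behind Shearer's bound \cite{Shearer}, which is applied to colorings in \cite{HL}. Some color appears at each vertex with probability $p\geq\frac13$, and $p\leq\frac12$ because the coloring is proper. By $1$-dependence, any $j$ pairwise nonadjacent vertices all have this color with probability $p^j$. So the probability that the color is absent from the whole cycle (if $n=4,5$), or from five given consecutive vertices (if $n\geq6$), is respectively
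$$1-4p+2p^2,\qquad 1-5p+5p^2,\qquad 1-5p+6p^2-p^3.$$
Each of these polynomials is convex on $[\frac13,\frac12]$ and negative at both endpoints. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Suppose that such a process exists, and consider its values at $0$ and $k$. Both vertices lie in the arc $0,1,\ldots,n-k$, so the values are dependent by Lemma~\ref{lem:pair}. But the same vertices are the ends of the arc $k,k+1,\ldots,n$, along which they are $n-k>k$ steps apart. So the values are also independent, a contradiction.

For the last claim, note that $k+1\leq n-k$. Hence $(C_0,C_k)$ has the law of $(M_0,M_k)$ by Theorem~\ref{thm:main}, and Lemma~\ref{lem:pair} applies again.
\end{proof}

\section{Coding radius}\label{sec:code}

As in the construction on $\Z$ in \cite{Mal}, we color the anchors by coupling from the past. The new difficulty is that the factor $1-(-t)^{|S|}$ depends on the whole cycle. We arrange that the local rule succeeds with slightly too small a probability on every anchoring, and make up the difference on the rare event that it fails everywhere.

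\begin{proof}[Proof of Theorem~\ref{thm:coding}]
Let $s:=(q-1)/u$, so that $1-s=\theta/u$. From $U_i$ we extract the following independent data for the vertex $i$. It belongs to a set $S$ with probability $s$. It is \textbf{marked} with probability $1-t$. It has a uniformly random ordered pair $(a_i,b_i)$ of distinct colors. It also has three spare uniform variables.

Say that $y\in[q]^S$ is \textbf{consistent} if, for each $i\in S$, the color $y_i$ is the first entry of $(a_i,b_i)$ that differs from the color of the cyclic predecessor of $i$ in $S$. Call $i$ a \textbf{reset} if $i-1$ and $i$ are in $S$, the vertex $i$ is marked, and $a_i\notin\{a_{i-1},b_{i-1}\}$. If there is a reset $i$, then there is exactly one consistent $y$. Indeed, we must have $y_i=a_i$, and this determines the other colors in turn around the cycle. The result is consistent at $i$, because $y_{i-1}\in\{a_{i-1},b_{i-1}\}$. In this case we take $(S,y)$ as our anchoring.

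Let $\nu$ be the law of the anchoring prescribed by \eqref{eq:anchor}. For a fixed anchoring $(S_0,y_0)$ with $|S_0|=j$, let $\nu_0(S_0,y_0)$ be the probability that there is a reset and the rule above produces $(S_0,y_0)$. Given $S=S_0$, the probability that $y_0$ is consistent is $(q-1)^{-j}$. Independently of this, $S_0$ contains a marked vertex with probability $1-t^j$. Using \eqref{eq:Z}, we get
\begin{align*}
 \nu_0(S_0,y_0)&\leq\frac{s^j(1-s)^{n-j}(1-t^j)}{(q-1)^j}=\frac{(1-t^j)\,\theta^{n-j}}{u^n}\\
 &\leq\frac{(1-(-t)^j)\,\theta^{n-j}}{Z_n}=\nu(S_0,y_0).
\end{align*}
So $\nu-\nu_0$ is a nonnegative rotation-invariant measure, and its total mass is the probability that there is no reset. On that event, discard $S$ and let $v$ be the vertex with the smallest first spare variable. Use the second spare variable of $v$ to sample an anchoring from $\nu-\nu_0$, normalized, and rotate it by $v$. Altogether we have produced an anchoring with law $\nu$, by a rule that almost surely commutes with rotations. Fill each arc as in the second stage of the construction, using the third spare variable of its initial anchor. The output $F(U)$ has the law of $C$.

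Each vertex is a reset with probability $\varepsilon:=s^2(1-t)(q-2)/q$, and whether $i$ is a reset depends only on $U_{i-1}$ and $U_i$. Let $r<n/2$. If both $\{-r+1,\ldots,0\}$ and $\{1,\ldots,r\}$ contain resets, then $U_{-r},\ldots,U_r$ determine all the colors between these resets, and so $R\leq r$. Each of the two intervals contains $\lfloor r/2\rfloor$ vertices that are resets independently of one another. This gives the stated bound. For $r\geq n/2$ we always have $R\leq r$.
\end{proof}

\section{Open problems}

\begin{enumerate}
\item For $t=1$, the colorings of successive cycles are coupled in \cite{Cyc} by inserting one bead at a time. Is there such a coupling for $t<1$, if the location and color of the new bead may depend on the whole necklace?
\item Let $(p_1,\ldots,p_q)$ be a probability vector with every $p_a\leq\frac14$. Does every cycle have a rotation-invariant $1$-dependent coloring in which color $a$ has density $p_a$? Theorem~\ref{thm:main} settles the case of uniform vectors.
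\end{enumerate}

\end{document}
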